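\documentclass[10pt]{amsart}
\usepackage{amssymb,latexsym}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{TA}{Theorem A}
\newtheorem*{TB}{Theorem B}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\D}{\mathcal D}

\begin{document}

\title[Water waves in infinite depth]{Spatial decay and unique continuation for water waves in infinite depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how fast time-dependent waves on infinitely deep water can decay in space. We treat the full irrotational Euler equations with a free surface of dimension $d=1,2$, with gravity and with or without surface tension. Schwartz data produce a tail of order $|x|^{-d-1}$, whose coefficient we compute exactly. Under an explicit bound on the slope and a mild bound on the growth of a Sobolev norm, we prove two unique continuation principles at infinity. First, a non-zero solution leaves $L^2(|x|^{d+6}dx)$ in finite time. Second, the energy of a global solution is bounded by the mean size of $|x|^{d+1}\eta$ in the far field. In particular, no breather in this class decays faster than $|x|^{-d-1}$. Both principles fail for the linearized equations.
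\end{abstract}
\maketitle

\section{Introduction}

We consider the initial value problem (IVP) for waves on an ideal fluid occupying $\Omega_t=\{z=(x,y)\in\R^d\times\R:\ y<\eta(t,x)\}$, $d=1,2$:
\begin{equation}\label{WW}
\begin{cases}
\Delta_z\phi=0 &\text{in }\Omega_t,\\
\eta_t=u\cdot\nu,\qquad \phi_t+\frac12|u|^2+\eta=\sigma\kappa &\text{on } y=\eta,\\
(\eta,\psi)(0)=(\eta_0,\psi_0).
\end{cases}
\end{equation}
Here $u=\nabla_z\phi=(v,w)\in\R^d\times\R$ is the velocity, and
$$
\psi=\phi|_{y=\eta},\qquad \nu=(-\nabla\eta,1),\qquad \kappa=\dv(\nabla\eta/|\nu|).
$$
Gravity has been scaled to $1$, and $\sigma\ge0$ is the surface tension. By a \emph{smooth solution} on an interval $I$ we mean one with $\eta,\psi\in C^1(I:H^k(\R^d))$ for all $k$, where $\phi$ is the bounded harmonic extension of $\psi$.

Local well-posedness in Sobolev spaces was proved in \cite{Wu1}, \cite{Wu2}; see \cite{ABZ}, \cite{La} for surface tension and further references. Small localized data give global solutions. For $\sigma=0$ this was shown in \cite{GMS}, \cite{Wu3} when $d=2$ and in \cite{AlDe}, \cite{IoPu} when $d=1$. For $\sigma>0$ and $d=2$ it was shown in \cite{DIPP}. Smooth solutions conserve the energy
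\begin{equation}\label{energy}
E=\frac12\iint_{\Omega_t}|u|^2dz+\int e\,dx,\qquad e=\frac12\eta^2+\sigma(|\nu|-1).
\end{equation}
We write $V(t)=\frac12\|\eta(t)\|_2^2$ for its gravitational part.

Our question is how fast a solution of \eqref{WW} can decay as $|x|\to\infty$. We measure decay in the spaces
$$
Z_r=L^2(\jx^{2r}dx),\qquad \jx=(1+|x|^2)^{1/2}.
$$
In finite depth, gravity waves keep any algebraic decay of their data \cite{Ng}. In infinite depth the dispersion relation is $\lambda^2=|\xi|+\sigma|\xi|^3$, which is not smooth at $\xi=0$. The Benjamin-Ono equation $f_t+\mathcal Hf_{xx}+ff_x=0$ has a singularity of the same kind. For that model the question was answered by Fonseca and Ponce, who sharpened results of Iorio \cite{Io}.

\begin{TA}[\cite{FoPo}]
Let $s\ge\max(1,r)$. The Benjamin-Ono flow preserves $H^s\cap Z_r$ if $0\le r<5/2$, and it preserves the functions of mean zero in this space if $5/2\le r<7/2$. A solution of mean zero in $C([0,T]:H^3\cap Z_3)$ that lies in $H^{7/2}\cap Z_{7/2}$ at three different times is zero.
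\end{TA}

See \cite{FLP1}, \cite{FLP2} for refinements and other dispersions. For the system \eqref{WW} itself, a maximal rate of decay is known for waves of permanent form. The following result is due to Wheeler, after work of Sun \cite{Su} for $d=1$.

\begin{TB}[\cite{Wh}]
Consider a non-zero solitary wave with profile $\eta$. Assume that $\phi=o(|z|^{1-d})$, $u\to0$ and $\nabla^k\eta=O(|x|^{-d-k-\epsilon})$ at infinity, for $k=0,1,2$ and some $\epsilon\in(0,1)$. Then $\eta=\Theta(x/|x|)|x|^{-d-1}+O(|x|^{-d-1-\epsilon})$ with $\Theta\not\equiv0$.
\end{TB}

Solitary waves exist when $\sigma>0$ \cite{IoKi}. For their non-existence when $\sigma=0$ see \cite{Hu}, \cite{IfTa}, \cite{LoNi}.

As far as we know, it has remained open whether time-dependent solutions of \eqref{WW} obey any such limit. The linearized equations do not: if $\widehat\eta_0,\widehat\psi_0\in C_0^\infty(\R^d\setminus\{0\})$, the linear solution stays in the Schwartz class forever. We show that the nonlinear equations behave differently.

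Put $U=u|_{y=\eta}$. Two of our theorems assume that, for some constants $L$ and $A$,
\begin{equation}\label{H}
\|\nabla\eta(t)\|_\infty\le L,\qquad \|\eta(t)\|_{H^3}+\|U(t)\|_{H^2}\le A(1+t)^{1/8},
\end{equation}
and that
\begin{equation}\label{slope}
L<2/\sqrt{d(d+4)}.
\end{equation}
We prove three results.

\begin{theorem}\label{T1}
Let $(\eta,\psi)$ be any smooth solution on $[0,T]$ with Schwartz data, and set
$$
\Lambda(t)=V(t)-V(0)-t\int\psi_0\,dx+\frac{t^2}{2}\int\eta_0\,dx.
$$
Then, as $|x|\to\infty$ and uniformly in $t\in[0,T]$,
\begin{equation}\label{tail}
\eta(t,x)=\frac{\Lambda(t)}{d\pi\,|x|^{d+1}}+O(|x|^{-d-2}),\qquad \psi(t,x)=O(|x|^{-d-1}).
\end{equation}
Thus $\eta(t),\psi(t)\in Z_r$ for all $r<1+d/2$, and $\eta(t)\in Z_{1+d/2}$ if and only if $\Lambda(t)=0$.
\end{theorem}

\begin{theorem}\label{T2}
Let $(\eta,\psi)$ be a smooth solution satisfying \eqref{H} and \eqref{slope}, whose data $\eta_0,\psi_0$ have norm at most $A$ in $Z_{3+d/2}$.

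(i) If $T\ge1$ and $\eta(t)\in Z_{3+d/2}$ for each $t\in[0,T]$, then $E\le C\,T^{-1/2}$, with $C=C(\sigma,L,A)$. In particular, a global solution that stays in $Z_{3+d/2}$ is zero.

(ii) Suppose that the solution is global and that $V(t)$ has a limit as $t\to\infty$. If $\eta(t_n)\in Z_{3+d/2}$ for some sequence $t_n\to\infty$, then the solution is zero.
\end{theorem}

\begin{theorem}\label{T3}
Let $(\eta,\psi)$ be a smooth solution on $[0,\infty)$ satisfying \eqref{H} and \eqref{slope}, with $\eta_0\in L^1(\R^d)$. Let $3/2\le\alpha<\beta\le2$. Then
\begin{equation}\label{obs}
E^2\le C\,\liminf_{T\to\infty}\frac1{T\log T}\int_0^T\!\!\int_{T^\alpha\le|x|\le T^\beta}|x|^{d+2}\,\eta^2(t,x)\,dx\,dt,
\end{equation}
with $C=C(L,\alpha,\beta)$. In particular, the solution is zero if
\begin{equation}\label{loc}
\sup_{t\ge0}\|\eta(t,\cdot+x(t))\|_{Z_{1+d/2}}<\infty
\end{equation}
for some path with $|x(t)|\le C(1+t)^\gamma$, $\gamma<2$.
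\end{theorem}

\underline{Remarks}: (a) The range $r<1+d/2$ in Theorem \ref{T1} is optimal. Unlike in Theorem A, vanishing moments of the data do not enlarge it. Indeed, let $\eta_0=0$ and let $\psi_0\neq0$ have all its moments equal to zero. Then $\Lambda(t)=V(t)>0$ for small $t>0$.

(b) Theorem \ref{T3} applies to breathers, that is, to solutions that are periodic in time in a moving frame. For these the second bound in \eqref{H} is automatic. Waves of this type have been observed numerically \cite{ZaDy}. By \eqref{obs}, a non-zero smooth breather satisfying \eqref{slope} cannot be $o(|x|^{-d-1})$ in its frame, uniformly in time.

(c) The weight in Theorem \ref{T3} cannot be lowered in general. For $d=1$ and $\sigma>0$, the small solitary waves of \cite{IoKi} are $O(|x|^{-2})$ by \cite{Su}. They make the right side of \eqref{obs} finite, and they satisfy \eqref{loc} with any $r<3/2$ in place of $1+d/2$.

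(d) Condition \eqref{slope} is not perturbative. It allows inclinations below $\arcsin(2/3)\approx41.8^\circ$ if $d=1$, and below $30^\circ$ if $d=2$. The constants $A$ and $E$ are arbitrary. The small global solutions quoted above have small slope and slowly growing Sobolev norms, so they satisfy \eqref{H} and \eqref{slope}. By the Riemann-Lebesgue lemma, $V(t)$ has a limit for solutions that scatter in $L^2$, such as those of \cite{GMS}. For them, Theorem \ref{T2}(ii) forbids decay at $t=0$ together with decay at a single sufficiently late time. No bound on the weighted norms at positive times is assumed in Theorem \ref{T2}.

(e) We do not know whether \eqref{slope} can be removed; it is not needed in Theorem B. We also do not know whether the exponent $3+d/2$ in Theorem \ref{T2} is the least possible.

\smallskip

The strategy is the one behind Theorem A, and it is due to Iorio and to Fonseca and Ponce. One expands Duhamel's formula at $\xi=0$ and notes that decay forces the non-smooth terms to cancel. One then finds, among the coefficients that must cancel, the time integral of a positive quantity. For the Benjamin-Ono equation this quantity is $\frac{d}{dt}\int xf=\frac12\|f\|_2^2$.

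Three ingredients are needed to carry this out for \eqref{WW}.
\begin{itemize}
\item The first is a Duhamel formula whose source is controlled by the energy (Lemma \ref{L1}). We obtain it by testing against harmonic functions, as in \cite{AFM} and \cite{Ol}.
\item The second is the positive quantity. It is the flux of horizontal momentum, which has a sign only on average in time (Proposition \ref{P1}). This step is a variant of Alazard's multiplier inequality for a bounded tank \cite{Al} and uses the virial identity of \cite{AlZu}; see also \cite{AIT}. We claim no novelty for it.
\item The third is a propagation estimate (Proposition \ref{P2}). Long waves reach $|x|\sim t^2$, and we need to know that the energy stays well behind them.
\end{itemize}

Section 2 contains these ingredients. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections 3, 4 and 5.

\section{Preliminary Estimates}

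We write $\widehat f(\xi)=\int e^{-ix\cdot\xi}f\,dx$, $\rho=|\xi|$, $\lambda=(\rho+\sigma\rho^3)^{1/2}$ and $|D|=(-\Delta_x)^{1/2}$. Unless otherwise indicated, double integrals are over $\Omega_t$, and in integrals over $\R^d$ functions of $z$ are evaluated at $y=\eta$.

In this section $(\eta,\psi)$ is a smooth solution satisfying \eqref{H}. On a compact time interval this always holds for some $L$ and $A$. Since $\eta$ is Lipschitz and bounded in $L^2$, we have $|\eta|<h$ for some $h\ge1$ depending only on $L$ and on an upper bound for $E$. Moreover $\|\eta_t\|_2+\|\nabla\psi\|_2\le C\|U\|_2$.

By standard elliptic theory (see \cite{La}), $\phi$ and $\phi_t$ are bounded and harmonic, and their spatial derivatives of each positive order lie in $L^2\cap L^\infty(\Omega_t)$, locally uniformly in $t$. Integration along vertical lines shows that their traces on $y=-h$ are in $L^2$. Below this level
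\begin{equation}\label{poisson}
\phi(\cdot,y)=e^{(y+h)|D|}\phi_*,\qquad \phi_*=\phi(\cdot,-h),
\end{equation}
and likewise for $\phi_t$. Hence $\phi$ and $\phi_t$ are bounded in $L^2_x$, and $\|u(\cdot,y)\|_2=O(1/|y|)$ as $y\to-\infty$. This justifies the integrations by parts below.

For a function $p(z)$ we define
$$
m[p](t)=\int\!\!\int_0^{\eta}p\,dy\,dx,\qquad
F[p](t)=\iint\nabla^2p(u,u)\,dz+\sigma\int B_p\,dx,
$$
where
$$
B_p=(|\nu|^{-1}-1)(p_{yy}-2\nabla_xp_y\cdot\nabla\eta)+|\nu|^{-1}\nabla_x^2p(\nabla\eta,\nabla\eta).
$$
Note that
\begin{equation}\label{Fbound}
|F[p]|\le C\iint|\nabla^2p|\,|u|^2dz+C\int|\nabla^2p|\,e\,dx.
\end{equation}
Let $p_\xi(z)=e^{-ix\cdot\xi+\rho y}$. We call $p$ a \emph{harmonic test function} if $p=\int p_\xi\,b(\xi)\,d\xi$ with $b\in C_0^\infty(\R^d\setminus\{0\})$. Such a function and its derivatives decay rapidly in every half-space $y\le y_0$, and they have integral zero on horizontal hyperplanes.

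\begin{lemma}\label{L1}
For each harmonic test function $p$,
\begin{equation}\label{moment}
\frac{d}{dt}m[p]=\int\psi\,\nabla p\cdot\nu\,dx,\qquad
\frac{d^2}{dt^2}m[p]+m[p_y]+\sigma\,m[p_{yyy}]=F[p].
\end{equation}
\end{lemma}

\begin{proof}
By Green's formula,
$$
\frac d{dt}m[p]=\int p\,\eta_t\,dx=\iint\nabla p\cdot u\,dz=\int\psi\,\nabla p\cdot\nu\,dx.
$$
We differentiate the double integral and use \eqref{WW}:
$$
\begin{aligned}
\frac{d^2}{dt^2}m[p]&=\int\big(\phi_t\nabla p+(\nabla p\cdot u)u\big)\cdot\nu\,dx\\
&=\int\big((\nabla p\cdot u)u-\tfrac12|u|^2\nabla p\big)\cdot\nu\,dx+\int(\sigma\kappa-\eta)\nabla p\cdot\nu\,dx.
\end{aligned}
$$
The first vector field in the last line has divergence $\nabla^2p(u,u)$. Next,
$$
\int\eta\,\nabla p\cdot\nu\,dx=\iint\dv(y\nabla p)\,dz=\iint p_y\,dz=m[p_y].
$$
The tangential divergence of $\nabla p$ on the surface is $-|\nu|^{-2}\nabla^2p(\nu,\nu)$. So the divergence theorem on the surface gives
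$$
\int\kappa\,\nabla p\cdot\nu\,dx=\int\frac{\nabla^2p(\nu,\nu)}{|\nu|}\,dx
=\int B_p\,dx+\int(p_{yy}-2\nabla_xp_y\cdot\nabla\eta)\,dx.
$$
Finally, $\int p_{yy}\,dx=m[p_{yyy}]$. Integrating $\dv_x\int_0^\eta\nabla_xp_y\,dy$ over $\R^d$ shows that $\int\nabla_xp_y\cdot\nabla\eta\,dx=m[p_{yyy}]$ as well.
\end{proof}

Set $F(t,\xi)=F[p_\xi](t)$ and
$$
m(t,\xi)=m[p_\xi](t)=\widehat\eta(t,\xi)+\int e^{-ix\cdot\xi}\,\frac{e^{\rho\eta}-1-\rho\eta}{\rho}\,dx.
$$
Since $b$ is arbitrary, Lemma \ref{L1} says that $m_{tt}+\lambda^2m=F$ in $L^2_{loc}(d\xi)$. Thus, for almost every $\xi$,
\begin{equation}\label{duh}
m(t)=\cos(\lambda t)\,m(0)+\frac{\sin\lambda t}{\lambda}\,m_t(0)+\int_0^t\frac{\sin\lambda(t-s)}{\lambda}\,F(s)\,ds.
\end{equation}
After an integration by parts, the first identity in \eqref{moment} reads
\begin{equation}\label{mt}
m_t=\rho\,\widehat\psi-i\int e^{-ix\cdot\xi}\,\frac{e^{\rho\eta}-1}{\rho}\;\xi\cdot\nabla\psi\,dx.
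\end{equation}

A bar will denote the mean over the sphere $|\xi|=\rho$. The mean of $p_\xi(z)$ is $P(\rho z)$, where $P(z)=e^yj(|x|)$, with $j=\cos$ if $d=1$ and $j=J_0$ if $d=2$. All derivatives of $P$ are bounded on $y\le h$. We have $P=\sum_{k\ge0}q_k$, with $q_k$ harmonic and homogeneous of degree $k$:
$$
q_0=1,\qquad q_1=y,\qquad q_2=\frac{y^2}2-\frac{|x|^2}{2d},\qquad q_3=\frac{y^3}6-\frac{y|x|^2}{2d}.
$$
The quantity that will carry a sign is
\begin{equation}\label{Pi}
\Pi=V-F[q_2]=V+\iint\Big(\frac{|v|^2}d-w^2\Big)dz+\sigma\int\Big(1-\frac1{|\nu|}+\frac{|\nabla\eta|^2}{d\,|\nu|}\Big)dx.
\end{equation}

\begin{proposition}\label{P1}
Assume \eqref{slope}, and let $J(t)=\int\eta\psi\,dx$. There is $\epsilon\in(0,1)$, depending only on $L$ and $d$, such that
\begin{equation}\label{coercive}
\Pi(t)\ge\epsilon E-\frac{1-\epsilon}2\,J'(t).
\end{equation}
\end{proposition}

\begin{proof}
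The field $Y=wu-\frac12|u|^2(0,1)$ is divergence free, and
\begin{equation}\label{psit}
\psi_t=-\eta+\sigma\kappa+Y\cdot\nu.
\end{equation}
We have $\int\psi\eta_t=\iint|u|^2$ and $\int\eta\,Y\cdot\nu=\iint\dv(yY)=\frac12\iint(w^2-|v|^2)$. Hence
\begin{equation}\label{equi}
J'=\frac12\iint(|v|^2+3w^2)\,dz-2V-\sigma\int\frac{|\nabla\eta|^2}{|\nu|}\,dx\le3(E-V)-2V.
\end{equation}
Integrating $\dv((y-\eta)Y)$ gives $\iint(w^2-|v|^2)=2\iint w\,v\cdot\nabla\eta$. It follows that
$$
\iint w^2\,dz\le\big(L+\sqrt{1+L^2}\big)^2\iint|v|^2\,dz,
$$
and \eqref{slope} says exactly that this constant is less than $(d+4)/d$. Since $d\le2$ and $|\nu|\le2$, \eqref{Pi} and \eqref{equi} give, for some $\epsilon\in(0,1)$,
$$
2\Pi+J'\ge\frac1{2d}\iint\big((d+4)|v|^2-d\,w^2\big)dz+\sigma\int(|\nu|-1)\,dx\ge5\epsilon(E-V).
$$
Subtracting $\epsilon$ times the inequality in \eqref{equi}, we get $2\Pi+(1-\epsilon)J'\ge2\epsilon E$.
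\end{proof}

We measure the spreading of the energy with truncated weights. For $2\le R\le\infty$ let
$$
W_R(t)=\iint\min(|z|,R)\,|u|^2dz+\int\min(\jx,R)\,e\,dx.
$$
The next result does not use \eqref{slope}.

\begin{proposition}\label{P2}
If $\eta_0\in L^1$, then for $2\le R<\infty$
\begin{equation}\label{prop1}
\|\psi(t)\|_2\le C(1+t)^{1/4},\qquad W_R(t)\le2W_R(0)+C(1+t)^{3/2}\log R.
\end{equation}
If in addition $\psi_0\in L^1$ and $\eta_0,\psi_0\in Z_1$, then
\begin{equation}\label{prop2}
W_\infty(t)\le C(1+t)^{3/2}.
\end{equation}
The constants depend only on $\sigma$, $L$, $A$ and on upper bounds for $\|\psi_0\|_2$ and for the norms of the data named in each case.
\end{proposition}

\begin{proof}
Put $\tau=1+t$. Since $\iint|u|^2=\int\psi\eta_t$, evaluation at $t=0$ gives $E\le C$.

\underline{Step 1: low frequencies}. Let $\rho\le1$. Then $|m(0,\xi)|\le C$, and $|F(t,\xi)|\le C\rho^2$ by \eqref{Fbound}. The integral in \eqref{mt} is at most $C\rho\|\eta\|_2\|\nabla\psi\|_2\le C\rho\tau^{1/8}$. Differentiating \eqref{duh} in $t$, we obtain
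\begin{equation}\label{low}
|\widehat\psi(t,\xi)|\le|\widehat\psi_0(\xi)|+C\big(\tau^{1/8}+\min(\tau,\rho^{-1/2})+\tau\rho\big).
\end{equation}
To pass from $\psi$ to $\phi_*$, integrate $\phi_y=\dv_z(yu)$ over $-h<y<\eta$. This gives
\begin{equation}\label{layer}
(1+h|D|)\phi_*=\psi-\eta\eta_t-\dv_x\int_{-h}^\eta y\,v\,dy.
\end{equation}
Here $\|\eta\eta_t\|_1\le C\tau^{1/8}$, and the last integral is bounded in $L^2$ by $CE^{1/2}$.

For $\mu\in2^{\mathbb Z}$, let $\phi_\mu$ and $\psi_{0,\mu}$ be the parts of $\phi_*$ and $\psi_0$ with frequencies $\mu/2<\rho\le\mu$. If $\mu\le\tau^{-1/2}$, then \eqref{low} and \eqref{layer} yield
$$
\|\phi_\mu\|_2\le\|\psi_{0,\mu}\|_2+C\mu^{1/2}\big(\tau^{1/8}+\min(\tau,\mu^{-1/2})+\tau\mu\big).
$$
If $\mu>\tau^{-1/2}$, we use instead $\||D|^{1/2}\phi_*\|_2^2\le2E$, so that $\|\phi_\mu\|_2\le C\mu^{-1/2}$. Altogether,
\begin{equation}\label{dyadic}
\|\phi_\mu\|_2\le\mathbf 1_{\mu\le1}\|\psi_{0,\mu}\|_2+c_\mu,\qquad\sum_\mu c_\mu\le C\tau^{1/4}.
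\end{equation}
Thus $\|\phi_*\|_2\le C\tau^{1/4}$. Since $\|\psi-\phi_*\|_2\le CE^{1/2}$, the first bound in \eqref{prop1} follows. By \eqref{poisson} and Plancherel's theorem we also get
\begin{equation}\label{vertical}
\iint|y|\,|u|^2dz\le2hE+\tfrac12\|\phi_*\|_2^2\le C\tau^{1/2}.
\end{equation}

\underline{Step 2: the energy flux}. Let $f(x)=\min(|x|,R)$. By Green's formula and \eqref{WW},
\begin{equation}\label{flux}
\frac d{dt}\Big(\frac12\iint f|u|^2dz+\int fe\,dx\Big)=-\iint\phi_t\,v\cdot\nabla f\,dz-\sigma\int\frac{\eta_t\,\nabla\eta\cdot\nabla f}{|\nu|}\,dx.
\end{equation}
The last term is at most $C\tau^{1/4}$.

In the norms below, functions are extended by zero outside $\Omega_t$. The trace $g=\sigma\kappa-\eta-\frac12|U|^2$ of $\phi_t$ satisfies $\|g\|_{H^1}\le C\tau^{1/4}$, by \eqref{H} and Sobolev's inequality. Dirichlet's principle, with the competitor $g(x)e^{y-\eta}$, gives $\|\nabla_z\phi_t\|_{L^2(\Omega_t)}\le C\tau^{1/4}$. Integrating vertically down to $y=-h$, and using Poisson's formula below that level, we find
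$$
\sup_y\|\phi_t(\cdot,y)\|_2\le C\tau^{1/4}.
$$
So the first term on the right of \eqref{flux} is at most $C\tau^{1/4}\Gamma_R(t)$, where
$$
\Gamma_R(t)=\int_{-\infty}^h\|v(\cdot,y)\|_{L^2(|x|<R)}\,dy.
$$
The layer $|y|<h$ contributes at most $CE^{1/2}$ to $\Gamma_R$. For $s>0$, Bernstein's inequality gives
$$
\|\nabla e^{-s|D|}\phi_\mu\|_{L^2(|x|<R)}\le C\mu\,e^{-s\mu/2}\min(1,(R\mu)^{1/2})\,\|\phi_\mu\|_2.
$$
Hence, by \eqref{dyadic},
$$
\Gamma_R(t)\le C\tau^{1/4}+C\sum_{\mu\le1}\min(1,(R\mu)^{1/2})\,\|\psi_{0,\mu}\|_2.
$$
The sum is at most $C\|\psi_0\|_2\log R$. Integrating \eqref{flux} in time and adding \eqref{vertical} completes the proof of \eqref{prop1}.

If $\psi_0\in L^1$, the sum is at most $C\|\psi_0\|_1$, so the factor $\log R$ may be dropped. At $t=0$ we then have
$$
\iint f|u|^2dz=\int f\psi_0\,\eta_t\,dx-\iint\phi\,v\cdot\nabla f\,dz\le C\|\psi_0\|_{Z_1}+C\,\Gamma_R(0)\le C.
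$$
Also $\int fe\,dx\le C\int f(\eta_0^2+|\nabla\eta_0|^2)\,dx\le C\|\eta_0\|_{Z_1}\|\eta_0\|_{H^2}$, after an integration by parts. So $W_R(0)\le C$, and \eqref{prop2} follows as $R\to\infty$.
\end{proof}

Our last lemma handles the endpoint weight. It plays the role that Stein's fractional derivative plays in \cite{FoPo}. Call a function of $\rho\in(0,1)$ \emph{negligible} if it has the form $\rho^3(r_1+r_2)$, where $r_1\to0$ as $\rho\to0$ and $r_2\in L^2(d\rho/\rho)$. Sums of negligible functions are negligible, and so are their products with bounded functions. A negligible polynomial of degree at most $3$ is zero.

\begin{lemma}\label{L2}
If $\eta(t)\in Z_{3+d/2}$, then $\overline m(t,\rho)-\sum_{k=0}^3\rho^k\,m[q_k](t)$ is negligible.
\end{lemma}

\begin{proof}
We have
$$
\overline m=\int j(\rho|x|)\Big(\eta+\frac\rho2\eta^2+\frac{\rho^2}6\eta^3+\frac{\rho^3}{24}\eta^4\Big)dx+O(\rho^4).
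$$
Write $j(s)=1-s^2/(2d)+j_1(s)$, so that $|j_1(s)|\le C\min(s^4,s^2)$. The first two terms of $j$ produce $\sum_{k\le3}\rho^km[q_k]+O(\rho^4)$. Since $\int|x|^2\eta^2<\infty$, the terms with $j_1$ that are nonlinear in $\eta$ are $o(\rho^3)$, by dominated convergence. For the remaining term put $\omega(x)=\min(|x|,|x|^{-1})$. By the Cauchy-Schwarz inequality,
$$
\rho^{-6}\Big|\int j_1(\rho|x|)\,\eta\,dx\Big|^2\le C\int|x|^{6+d}\eta^2\,\omega(\rho x)\,dx\ \int|x|^{-d}\omega(\rho x)\,dx.
$$
The last factor is a finite constant, and $\int_0^\infty\omega(\rho x)\,d\rho/\rho=2$. So the left side is integrable with respect to $d\rho/\rho$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

For $a>0$, let $\D_a$ be the class of smooth functions of $x$ that have bounded derivatives of all orders and are $O(\jx^{-b})$ for every $b<a$. When a function depends on $t\in[0,T]$ or on $y\in[-4h,0]$, the bounds are required to be uniform. By interpolation on unit balls, $\D_a$ is closed under differentiation in $x$. Clearly $\D_a\cdot\D_a\subset\D_{2a}$.

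\underline{Step 1: Fourier multipliers}. Let $k(\rho)$ be an entire function each of whose derivatives grows at most polynomially on $[0,\infty)$. Separating its even and odd parts near $0$, we can write
$$
k(|\xi|)=k_0(\xi)+|\xi|\,k_1(\xi),
$$
where $k_0,k_1$ are smooth on $\R^d$ with derivatives of polynomial growth. For large $n$, the kernel of $k_i(D)(1-\Delta)^{-n}$ is $O(\jx^{-a-d-1})$. So $k_i(D)$ preserves $\D_a$, and
\begin{equation}\label{mult}
k(|D|)\,\D_a\subset\D_a+|D|\,\D_a.
\end{equation}
Next, $|D|f(x)=(d\pi)^{-1}\,\mathrm{p.v.}\!\int(f(x)-f(x'))|x-x'|^{-d-1}dx'$. For $f\in\D_a$, $b<a$ and $|x|\ge2$, this gives
\begin{equation}\label{Df}
|D|f(x)=-\frac1{d\pi}\int_{|x'|<|x|/2}\frac{f(x')}{|x-x'|^{d+1}}\,dx'+O(|x|^{-b}).
\end{equation}
In particular, $|D|\,\D_a\subset\D_{\min(a,d+1)}$.

\underline{Step 2: flattening}. Choose a smooth $\chi(y)$ with $\chi(0)=1$, $\chi=0$ for $y\le-4h$, and $|\chi'|\le1/(2h)$. For $y\le0$ set $\varphi(x,y)=\phi(x,y+\chi(y)\eta(x))$. Then
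$$
\dv_z(\nabla_z\varphi+Q)=0\ \text{ for }y<0,\qquad \eta_t=\varphi_y+Q''\ \text{ at }y=0.
$$
Here $Q=(Q',Q'')=\mathbf B\,\nabla_z\varphi$, where the matrix $\mathbf B$ is a smooth function of $\nabla_z(\chi\eta)$ that vanishes when $\nabla_z(\chi\eta)=0$. Testing against $p_\xi$ and recalling \eqref{psit}, we get
$$
\begin{aligned}
\eta_t-|D|\psi&=N_1:=\int_{-4h}^0e^{y|D|}\big(|D|Q''-\dv_xQ'\big)\,dy,\\
\psi_t+(1-\sigma\Delta)\eta&=N_2:=Y\cdot\nu+\sigma(\kappa-\Delta\eta).
\end{aligned}
$$
The entries of the propagator of the linear system on the left are
$$
\cos\lambda t,\qquad \rho\,\frac{\sin\lambda t}\lambda,\qquad-(1+\sigma\rho^2)\frac{\sin\lambda t}\lambda.
$$
These symbols, and their products with $e^{y\rho}$ and $\rho e^{y\rho}$, satisfy the hypotheses of Step 1, uniformly in $t$ and $y$.

\underline{Step 3: iteration}. Let $(S_a)$ be the statement that $\eta\in\D_a$ and that $\nabla_z\varphi\in\D_a$ for $-4h\le y\le0$. By \eqref{prop2}, the $L^2$ norms of these functions over a unit neighborhood of $x$ are $O(\jx^{-1/2})$. Their derivatives of all orders are bounded, so interpolation gives $(S_{1/2})$.

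Assume $(S_a)$. Then $Q,N_2\in\D_{2a}$. Duhamel's formula and \eqref{mult} give
\begin{equation}\label{structure}
\eta,\ \psi\in\D_{2a}+|D|\,\D_{2a}\subset\D_{a'},\qquad a'=\min(2a,d+1).
\end{equation}
For $0<b<a'$, the function $\Phi=e^{(y-h)|D|}\jx^{-b}$ is positive and harmonic in $y<h$. It is comparable to $\jx^{-b}$ for $-4h\le y\le h$. The maximum principle holds for bounded harmonic functions in $\Omega_t$, so $|\phi|\le C\Phi$. Thus $\varphi=O(\jx^{-b})$ for $-4h\le y\le0$, and interpolation in $(x,y)$ gives $(S_{a'})$.

After finitely many steps we reach $(S_{d+1})$. Then \eqref{structure} gives
$$
\eta=f_0+|D|f_1,\qquad f_0,f_1\in\D_{2d+2},
$$
and a similar formula for $\psi$. Since $2d+2>d+2$, expanding the kernel in \eqref{Df} proves \eqref{tail}, with $-\int f_1\,dx$ in place of $\Lambda(t)$.

\underline{Step 4: the coefficient}. The function $f_0$ has a finite first moment, and linear terms in $\xi$ have spherical mean zero. Hence
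$$
\overline m(t,\rho)=\int f_0\,dx+\rho\Big(\int f_1\,dx+V(t)\Big)+o(\rho).
$$
On the other hand, \eqref{duh}, \eqref{mt} and $|F|\le C\rho^2$ give
$$
\overline m(t,\rho)=\int\eta_0\,dx+\rho\Big(V(0)+t\int\psi_0\,dx-\frac{t^2}2\int\eta_0\,dx\Big)+o(\rho).
$$
Comparing the two, we find $-\int f_1\,dx=\Lambda(t)$. \qed

\section{Proof of Theorem \ref{T2}}

The hypothesis on the data implies that $\jx^2\eta_0$ and $\jx^2\psi_0$ are integrable. So all of Proposition \ref{P2} applies, with constants depending only on $\sigma$, $L$ and $A$.

We expand the spherical mean of each term of \eqref{duh} to third order in $\rho$. Lemma \ref{L2} does this for $\overline m(0,\rho)$. By \eqref{moment} and dominated convergence,
$$
\overline m_t(0,\rho)=\rho\int\psi_0\,(\nabla P)(\rho z)\cdot\nu\,dx=\sum_{k=1}^3\rho^k\int\psi_0\,\nabla q_k\cdot\nu\,dx+o(\rho^3).
$$
For $y\le h$ and $\rho\le1$ we have
$$
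|(\nabla^2P)(\rho z)-\nabla^2q_2-\rho\,\nabla^2q_3(z)|\le C\min(\rho^2|z|^2,\rho|z|).
$$
By \eqref{Fbound} and \eqref{prop2}, it follows that
$$
\overline F(t,\rho)=\rho^2F[q_2](t)+\rho^3F[q_3](t)+o(\rho^3),\qquad|F[q_3](t)|\le C(1+t)^{3/2}.
$$
The remainder is bounded by $C\rho^3(1+t)^{3/2}$, so it remains $o(\rho^3)$ after integration over a bounded time interval.

The multipliers in \eqref{duh} are entire functions of $\rho$. We conclude that, for each $t$,
\begin{equation}\label{expansion}
\overline m(t,\rho)-\sum_{k=0}^3\rho^km_k(t)\quad\text{is negligible},
\end{equation}
where the $m_k$ solve
\begin{equation}\label{system}
\begin{aligned}
m_0''&=0,& m_1''+m_0&=0,\\
m_2''+m_1&=F[q_2],\qquad& m_3''+m_2+\sigma m_0&=F[q_3],
\end{aligned}
\end{equation}
with $m_k(0)=m[q_k](0)$ and $m_k'(0)=\int\psi_0\nabla q_k\cdot\nu\,dx$. These initial values are bounded by $C$. In particular $m_0=\int\eta_0\,dx$, and
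\begin{equation}\label{m1}
m_1(t)=V(0)+t\int\psi_0\,dx-\frac{t^2}2\int\eta_0\,dx.
\end{equation}

Now let $t$ be a time at which $\eta(t)\in Z_{3+d/2}$. Lemma \ref{L2} and \eqref{expansion} force $m_k(t)=m[q_k](t)$ for $k\le3$. For $k=1$ and $k=3$ this says that
\begin{equation}\label{constraint}
m_1(t)=V(t),\qquad m_3(t)=\int\Big(\frac{\eta^4}{24}-\frac{|x|^2\eta^2}{4d}\Big)dx\le\frac{h^2E}{12}.
\end{equation}
The weighted term has a favorable sign. This is why no bound on the weighted norm of $\eta(t)$ is needed.

\underline{Part (i)}. Here $m_1=V$ on $[0,T]$, so $m_2''=-\Pi$ by \eqref{system} and \eqref{Pi}. By \eqref{prop1}, $|J(t)|\le C(1+t)^{1/4}$. Integrating \eqref{coercive} twice, we get
$$
-m_2(t)\ge\frac{\epsilon E}2\,t^2-C(1+t)^{5/4}.
$$
The last equation in \eqref{system} then gives $m_3''\ge\frac12\epsilon Et^2-C(1+t)^{3/2}$. Hence
$$
m_3(T)\ge\frac{\epsilon E}{24}\,T^4-C(1+T)^{7/2}.
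$$
Together with \eqref{constraint}, this yields $E\le CT^{-1/2}$.

\underline{Part (ii)}. By \eqref{constraint}, the polynomial \eqref{m1} is bounded along $t_n$. It is therefore constant, and $V(t_n)=V(0)$. Since $V$ has a limit, $V(t)-m_1(t)\to0$ as $t\to\infty$. Thus $m_2''=-\Pi+o(1)$, and the same integrations give
$$
m_3(t)\ge\frac{\epsilon E}{24}\,t^4-o(t^4).
$$
As $m_3(t_n)$ is bounded above, $E=0$. \qed

\section{Proof of Theorem \ref{T3}}

We now work at frequencies $\rho\sim1/R$ with $T^{3/2}\ll R\ll T^2$. At this scale the energy is still concentrated near the origin, while the free oscillations in \eqref{duh} average out over $[0,T]$.

Fix $\alpha<\alpha_1<\beta_1<\beta$ and an integer $N\ge3$ such that
\begin{equation}\label{N}
\alpha(N+1)<\alpha_1(N-1),\qquad\beta_1(N+1)<\beta(N-1).
\end{equation}
Throughout, $T$ is large and $T^{\alpha_1}\le R\le T^{\beta_1}$. We write $o(1)$ for quantities that tend to zero as $T\to\infty$, uniformly in such $R$ and in $t\in[0,T]$. Constants denoted by $C_0$ depend only on $d$, $\alpha$ and $\beta$. By dominated convergence $W_R(0)/R=o(1)$. Since $\alpha_1>3/2$, \eqref{prop1} gives
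\begin{equation}\label{tight}
W_R(t)/R=o(1).
\end{equation}

\underline{Step 1: the test function}. Choose a real $b\in C_0^\infty(1,2)$ with $\int\rho^3b\,d\rho=1$ and $\int\rho^nb\,d\rho=0$ for all other integers $0\le n\le N+4$. Then
$$
p(z)=\int_1^2P(\rho z)\,b(\rho)\,d\rho
$$
is a harmonic test function, and $p-q_3$ vanishes to order $N+5$ at the origin. Since $q_3$ is odd in $y$,
$$
|\partial_y^kp(x,0)|\le C_0\,\omega(x),\qquad k=0,2,4,\qquad\omega(x):=\min(|x|^N,|x|^{-N}).
$$
Put $p_k=\partial_y^k\big(R^3p(z/R)\big)$ and
$$
\ell(t)=R\int|\eta(t,x)|\,\omega(x/R)\,dx.
$$
Taylor's formula in $y$ gives
$$
m[p_k]=R^{3-k}\!\int\eta\,(\partial_y^kp)(x/R,0)\,dx+R^{2-k}\!\int\!\!\int_0^\eta(\eta-y)(\partial_y^{k+1}p)(z/R)\,dy\,dx.
$$
Hence
\begin{equation}\label{even}
|m[p_0]|\le CR^2(\ell+1),\qquad|m[p_4]|\le CR^{-2}(\ell+1).
\end{equation}
By the Cauchy-Schwarz inequality and \eqref{Fbound},
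\begin{equation}\label{odd}
|m[p_3]|\le CR^{d/2}\le CR,\qquad|F[p_0]|\le CR.
\end{equation}
On $y\le1$, both $\partial_y^3p-1$ and $\nabla^2\partial_yp-\nabla^2q_2$ are $O(\min(|z|,1))$. So \eqref{Fbound} and \eqref{tight} give
\begin{equation}\label{main}
|m[p_2]-V|\le C_0\,\ell+o(1),\qquad F[p_1]=F[q_2]+o(1).
\end{equation}

\underline{Step 2: averaging in time}. Apply Lemma \ref{L1} to $p_0$ and to $p_1$, and eliminate $m[p_1]$. In the sense of distributions in $t$, we obtain
$$
m[p_2]-F[p_1]=\frac{d^4}{dt^4}m[p_0]+\frac{d^2}{dt^2}\big(\sigma\,m[p_3]-F[p_0]\big)-\sigma\,m[p_4].
$$
Fix $\theta\in C_0^\infty(0,1)$ with $\theta\ge0$ and $\int\theta=1$. Multiply the identity by $\theta_T(t)=T^{-1}\theta(t/T)$ and integrate by parts. Let $\langle\ell\rangle=T^{-1}\int_0^T\ell\,dt$. By \eqref{even} and \eqref{odd}, the right side contributes at most
$$
C\big(R^2T^{-4}+R^{-2}\big)(\langle\ell\rangle+1)+CRT^{-2}=o(1)\,(\langle\ell\rangle+1),
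$$
because $\beta_1<2$. With \eqref{main} and \eqref{Pi}, this shows that
$$
\int\theta_T\,\Pi\,dt\le C_0\langle\ell\rangle+o(1).
$$
On the other hand, \eqref{coercive} and $|J(t)|\le C(1+t)^{1/4}$ give $\int\theta_T\Pi\,dt\ge\epsilon E-CT^{-3/4}$. Therefore
\begin{equation}\label{lower}
\epsilon E\le C_0\langle\ell\rangle+o(1).
\end{equation}

\underline{Step 3: averaging over scales}. By \eqref{N}, the regions $|x|<T^\alpha$ and $|x|>T^\beta$ contribute to $\ell(t)$ at most
$$
C\|\eta\|_2\big(R^{1-N}T^{\alpha(N+1)}+R^{N+1}T^{-\beta(N-1)}\big)=o(1).
$$
In the remaining region we use the Cauchy-Schwarz inequality and the identity $R^2\int|x|^{-d-2}\omega(x/R)\,dx=C_0$. Then \eqref{lower} implies
$$
\epsilon^2E^2\le\frac{C_0}T\int_0^T\!\!\int_{T^\alpha\le|x|\le T^\beta}|x|^{d+2}\eta^2\,\omega(x/R)\,dx\,dt+o(1).
$$
Integrate this with respect to $dR/R$ over $[T^{\alpha_1},T^{\beta_1}]$. This interval has measure $(\beta_1-\alpha_1)\log T$, while $\int_0^\infty\omega(x/R)\,dR/R=2/N$. Dividing by $\log T$ and letting $T\to\infty$ proves \eqref{obs}.

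Finally, assume \eqref{loc}, and take $\max(\gamma,3/2)<\alpha<\beta=2$. For large $T$ we have $|x|\le2|x-x(t)|$ whenever $t\le T$ and $|x|\ge T^\alpha$. So the double integral in \eqref{obs} is $O(T)$, and $E=0$. \qed

\end{document}
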